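\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp convexity of the first Dirichlet eigenvalue]{Sharp convexity of the first Dirichlet eigenvalue under linear deformations}
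\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faifman and Polterovich showed that the first Dirichlet eigenvalue of a convex body $K$ is log-convex under positive definite linear deformations. We find the optimal form of this property. The function $\lambda_1(A^{-3/2}K)^{1/3}$ is convex in the positive diagonal matrix $A$, strictly so except along rays, and the exponents cannot be improved in any dimension $n\geq2$. Together with homogeneity and the concavity given by Rayleigh's principle, this convexity characterizes the limits of first eigenvalues as functions of commuting deformations. As consequences, we obtain two-sided bounds for the eigenvalue of every linear image of $K$, and a sharp dimension-free stability estimate for the Faber--Krahn position. The proof couples two stationary diffusions through a common Brownian motion. We also show that the natural non-commutative strengthening fails for a tetrahedron.
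\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Throughout, $K\subset\R^n$ is a convex body, that is, a compact convex set with interior points, and $\lambda_1(K)$ is the bottom of the Dirichlet spectrum of $-\Delta$ in its interior.

Two kinds of convexity are known for $\lambda_1$. The first concerns sums of bodies. Brascamp and Lieb \cite{BL} proved the Brunn--Minkowski inequality
\begin{equation}\label{eq:BM}
\lambda_1((1-t)K+tL)\leq(1-t)\lambda_1(K)+t\lambda_1(L),
\end{equation}
and Borell \cite{Borell} gave a proof by Brownian motion. For origin-symmetric bodies, Liu, Lu and Sun \cite{LLS} recently obtained its logarithmic version from the logarithmic Brunn--Minkowski inequality for volume \cite{OpenAI}.

The second concerns the linear images of one body. Faifman and Polterovich \cite[Theorem 1.1]{FP} proved that for every convex body $K$, every positive definite matrix $P$ and $0<t<1$,
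\begin{equation}\label{eq:FP}
\lambda_1(P^tK)\leq\lambda_1(K)^{1-t}\lambda_1(PK)^t .
\end{equation}
This is a spectral counterpart of the Gaussian B-theorem \cite{CEFM}, and it needs no symmetry. A body is in \emph{Faber--Krahn position} if it minimizes $\lambda_1$ among its images under $\SL(n)$. It is deduced in \cite{FP} that this position is unique up to orthogonal maps, which answers a question of Schmuckenschl\"ager. The order of magnitude of the minimum was then determined by Colbrook and Stepaniants \cite{CS}.

Inequality \eqref{eq:FP} is strict unless $P$ is scalar. In \cite{FP} this is derived from analyticity, with no estimate of the gap, so one may ask how convex the eigenvalue really is. To measure this, consider for $q>0$ the inequality
\begin{equation}\label{eq:Cq}
\lambda_1\Big(\big((1-t)I+tP^{-q}\big)^{-1/q}K\Big)^{q/2}
\leq(1-t)\lambda_1(K)^{q/2}+t\lambda_1(PK)^{q/2}.
\end{equation}
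It is an identity for scalar $P$, it becomes stronger as $q$ grows, and it turns into \eqref{eq:FP} as $q\to0$. At $q=2$, Rayleigh's principle gives the opposite inequality.

\subsection{Main results}

Our first result determines the exact range of validity of \eqref{eq:Cq}.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a convex body, let $P$ be positive definite and let $0<t<1$. Then
\[
\lambda_1\Big(\big((1-t)I+tP^{-2/3}\big)^{-3/2}K\Big)^{1/3}
\leq(1-t)\lambda_1(K)^{1/3}+t\lambda_1(PK)^{1/3}.
\]
More generally, \eqref{eq:Cq} holds for $0<q\leq2/3$, and it is strict unless $P$ is scalar.

If $q>2/3$ and $n\geq2$, then \eqref{eq:Cq} fails for some centrally symmetric $K\subset\R^n$ and some $P$ and $t$.
\end{theorem}

The number $2/3$ comes from the Airy operator $-b^2\partial_x^2+|x|$. Its ground state energy is proportional to $b^{2/3}$, and it governs thin triangles and rhombi \cite{Freitas,FS}. Theorem \ref{thm:main} says that no convex body behaves worse than these.

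In tangent form, the theorem estimates the eigenvalue of every linear image of $K$ in terms of the ground state of $K$ alone. Let $\psi$ be the first eigenfunction of $K$, with $\int\psi^2=1$, and put
\[
E_K=\frac1{\lambda_1(K)}\int_K\nabla\psi\otimes\nabla\psi\,dx .
\]
This is a positive definite matrix of trace one.

\begin{theorem}\label{thm:two-sided}
For every convex body $K\subset\R^n$ and every positive definite $P$,
\begin{equation}\label{eq:two-sided}
\big(\tr E_KP^{-2/3}\big)^3\leq\frac{\lambda_1(PK)}{\lambda_1(K)}\leq\tr E_KP^{-2}.
\end{equation}
For $n\geq2$, the left side cannot be replaced by $(\tr E_KP^{-q})^{2/q}$ with $q>2/3$.
\end{theorem}

The upper bound is the classical one, obtained by transplanting $\psi$. The new part is the lower bound, where \eqref{eq:FP} gives only $\exp(\tr E_K\log P^{-2})$. For a body in Faber--Krahn position and a matrix $A$ with singular values $\sigma_i$, we get
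\[
\lambda_1(AK)\geq\Big(\frac1n\sum_{i=1}^n\sigma_i^{-2/3}\Big)^3\lambda_1(K).
\]
This quantifies the uniqueness of the position, see Corollary \ref{cor:stability}.

Theorem \ref{thm:main} is optimal in a stronger sense than that of exponents. Let $K$ be a convex body in $\R^{n_1}\oplus\dots\oplus\R^{n_k}$. Its \emph{profile} with respect to this decomposition is the function
\[
\Phi_K(g)=\lambda_1\big(\diag(g_1^{-1/2}I_{n_1},\dots,g_k^{-1/2}I_{n_k})K\big),\qquad g\in(0,\infty)^k .
\]

\begin{theorem}\label{thm:profiles}
For a function $\Phi:(0,\infty)^k\to(0,\infty)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ is a pointwise limit of profiles of convex bodies, where the dimensions $n_1,\dots,n_k$ may vary.
\item $\Phi$ is concave and homogeneous of degree one, and the function $a\mapsto\Phi(a_1^3,\dots,a_k^3)$ is convex.
\end{enumerate}
The bodies in \textup{(i)} can be taken centrally symmetric.
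\end{theorem}

Concavity and homogeneity are immediate from Rayleigh's principle. Thus Theorem \ref{thm:main} supplies the only other dimension-free constraint on the first eigenvalues of commuting deformations of a convex body. The natural extension of this description to non-commuting deformations is false, see Proposition \ref{prop:tetrahedron}.

Our proof uses neither \eqref{eq:FP} nor the B-theorem. It is specific to the Laplacian, and we do not settle the questions of \cite{FP} on the $p$-Laplacian and the Cheeger constant.

Section \ref{sec:applications} describes the method and derives the applications. The inequalities are proved in section \ref{sec:proofs}, and the optimality statements in section \ref{sec:optimality}.

\section{Sharp convexity, the Faber--Krahn position and applications}\label{sec:applications}

\subsection{The convexity theorem}

For $u\in H^1(\R^n)$ write $J(u)=\int\nabla u\otimes\nabla u\,dx$. If $\Omega$ is a bounded open set and $A\in\GL(n)$, a change of variables gives
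\begin{equation}\label{eq:rayleigh}
\lambda_1(A\Omega)=\inf\big\{\tr\big(A^{-1}A^{-T}J(u)\big):u\in C_c^\infty(\Omega),\ \|u\|_2=1\big\}.
\end{equation}
Unless a decomposition is specified, $\Phi_K$ denotes the profile with respect to the coordinate axes, so that
\[
\Phi_K(g)=\inf_u\sum_{i=1}^n g_i\int(\partial_iu)^2\,dx .
\]
In particular $\Phi_K$ is concave, homogeneous of degree one, and nondecreasing in each variable. Powers, products and inequalities of vectors are understood coordinatewise. The core of Theorem \ref{thm:main} is the following statement.

\begin{theorem}\label{thm:cubic}
For every convex body $K\subset\R^n$, the function $a\mapsto\Phi_K(a^3)$ is strictly convex on $(0,\infty)^n$.
\end{theorem}

We deduce it from a version of \eqref{eq:BM} with matrix weights. Let $w_e(\Omega)$ denote the width of $\Omega$ in the direction of a unit vector $e$.

\begin{proposition}\label{prop:weights}
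Let $\Omega_0,\Omega_1\subset\R^n$ be nonempty bounded open sets, and let $T_0,T_1$ be positive definite matrices with $T_0+T_1=I$. Then
\begin{equation}\label{eq:weights}
\lambda_1(T_0\Omega_0+T_1\Omega_1)\leq\lambda_1(T_0^{-1/2}\Omega_0)+\lambda_1(T_1^{-1/2}\Omega_1).
\end{equation}
If the two sets are convex and $w_e(\Omega_0)\neq w_e(\Omega_1)$ for some $e$, the inequality is strict.
\end{proposition}

The idea of adding processes driven by a single Brownian motion is due to Borell \cite{Borell}, who also allowed different scalar diffusion coefficients. Lehec \cite{Lehec} used it with orthogonal projections as weights to prove Barthe's inequality \cite{Barthe}. Gaussian Brunn--Minkowski inequalities with different covariance matrices have recently been studied in \cite{MNT}. The interpretation of $\lambda_1$ as the least cost of confining a Brownian motion goes back to \cite{DV,Holland}.

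What produces the sharp exponent is the choice of the two processes. Let $u_j$ be an approximate ground state of the anisotropic operator $-\operatorname{div}(T_j\nabla)$ on $\Omega_j$. We do not use the diffusion attached to that operator. Instead we run the \emph{isotropic} diffusion with invariant density $u_j^2$. The combination of the two processes with weights $T_0,T_1$ then has isotropic noise, and the matrices enter only when we estimate its drift.

\subsection{Comparison to log-convexity}\label{sec:comparison}

For $q>0$ put
\[
G_q(a)=\Phi_K(a^{2/q})^{q/2}=\lambda_1\big(\diag(a)^{-1/q}K\big)^{q/2},\qquad a\in(0,\infty)^n.
\]
This function is homogeneous of degree one. Its convexity is exactly the validity of \eqref{eq:Cq} for all positive diagonal images of $K$ and all positive diagonal $P$.

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main}]
Choose coordinates in which $P$ is diagonal, and let $r=2/(3q)\geq1$. Suppose that $a\neq b$, $G_q(a)=G_q(b)=1$ and $0<s<1$. Since $((1-s)a+sb)^r\leq(1-s)a^r+sb^r$, monotonicity and Theorem \ref{thm:cubic} give
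\[
\Phi_K\big(((1-s)a+sb)^{3r}\big)<(1-s)\Phi_K(a^{3r})+s\Phi_K(b^{3r})=1 .
\]
That is, $G_q((1-s)a+sb)<1$. By homogeneity, $G_q(a+b)<G_q(a)+G_q(b)$ whenever $a$ and $b$ are not proportional, and equality holds when they are. Apply this to the diagonals of $(1-t)I$ and $tP^{-q}$.
\end{proof}

To recover \eqref{eq:FP}, note that it is unchanged when $P$ is multiplied by a constant. We may therefore assume $\lambda_1(PK)=\lambda_1(K)$. As $P^{-2t/3}\leq(1-t)I+tP^{-2/3}$, monotonicity and Theorem \ref{thm:main} give $\lambda_1(P^tK)\leq\lambda_1(K)$, strictly unless $P$ is scalar.

The gain over \eqref{eq:FP} is best seen in the second derivative. The profile is smooth, since $\lambda_1$ is a simple isolated eigenvalue of an analytic family of operators \cite[Chapter VII]{Kato}.

\begin{corollary}\label{cor:hessian}
Let $S$ be symmetric, and put $V=\tr E_KS^2-(\tr E_KS)^2$. Then
\[
\frac43\,V\leq\frac{d^2}{dt^2}\Big|_{t=0}\log\lambda_1(e^{tS}K)\leq4V .
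\]
Both constants are optimal in every dimension $n\geq2$.
\end{corollary}

\begin{proof}
Take $P=e^{tS}$ in \eqref{eq:two-sided}. The logarithms of the outer terms are
\[
-2t\tr E_KS+\tfrac23Vt^2+O(t^3)\qquad\text{and}\qquad-2t\tr E_KS+2Vt^2+O(t^3).
\]
This gives both bounds. The upper one is an equality for a coordinate box and diagonal $S$. The optimality of $4/3$ is proved in section \ref{sec:exponent}.
\end{proof}

\subsection{The Faber--Krahn position}

A convex body is in Faber--Krahn position if and only if $E_K=I/n$ \cite[\S2.3]{FP}. This can also be read off \eqref{eq:two-sided}. In that position, the upper bound with $P^2=E_K/(\det E_K)^{1/n}$ gives $\tr E_K=1\leq n(\det E_K)^{1/n}$, which forces $E_K=I/n$. The converse follows from the lower bound and the AM--GM inequality.

\begin{corollary}[Stability of the Faber--Krahn position]\label{cor:stability}
Let $K\subset\R^n$ be in Faber--Krahn position, and let $A\in\GL(n)$ have singular values $\sigma_1,\dots,\sigma_n$. Then
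\begin{equation}\label{eq:stability}
\Big(\frac1n\sum_{i=1}^n\sigma_i^{-2/3}\Big)^3\leq\frac{\lambda_1(AK)}{\lambda_1(K)}\leq\frac1n\sum_{i=1}^n\sigma_i^{-2}.
\end{equation}
\end{corollary}

\begin{proof}
Write $A=UP$ with $U$ orthogonal and $P$ positive definite, and apply Theorem \ref{thm:two-sided}.
\end{proof}

If $\det A=1$, the left side of \eqref{eq:stability} exceeds $1$ unless $A$ is orthogonal, and it does not depend on $K$. The upper bound is attained by the cube for diagonal $A$. The lower bound is attained asymptotically, for every prescribed list of singular values.

\begin{proposition}\label{prop:extremal}
Fix $\sigma_1,\dots,\sigma_k>0$. Put $A_m=\diag(\sigma_1I_m,\dots,\sigma_kI_m)$ and
\[
K_m=\{(x^1,\dots,x^k)\in(\R^m)^k:|x^1|+\dots+|x^k|\leq1\}.
\]
Then $K_m$ is in Faber--Krahn position, and
\[
\lim_{m\to\infty}\frac{\lambda_1(A_mK_m)}{\lambda_1(K_m)}=\Big(\frac1k\sum_{i=1}^k\sigma_i^{-2/3}\Big)^3 .
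\]
\end{proposition}

The proof is given in section \ref{sec:profiles}.

\subsection{Symmetry and orbit minimizers}

Suppose that the group of orthogonal symmetries of $K$ acts irreducibly. Then $E_K=I/n$ by Schur's lemma, as noted in \cite[\S2.5]{FP}. Hence \eqref{eq:stability} applies to balls, regular polygons and regular polytopes. For such domains the upper bound is due to Laugesen and Siudeja \cite{LS1,LS2}, and the lower bound complements it. For example, we obtain a quantitative form of the P\'olya--Szeg\H{o} theorem for triangles.

\begin{corollary}
Let $\triangle$ be a triangle with sides $a,b,c$ and area $|\triangle|$. Define $\theta\geq0$ by $\cosh\theta=(a^2+b^2+c^2)/(4\sqrt3\,|\triangle|)$. Then
\[
\lambda_1(\triangle)\,|\triangle|\geq\frac{4\pi^2}{\sqrt3}\cosh^3\frac\theta3 .
\]
\end{corollary}

\begin{proof}
Up to translation, $\triangle=A\triangle_0$, where $\det A=1$ and $\triangle_0$ is equilateral with some side $\ell$. We have $a^2+b^2+c^2=\frac32\ell^2\|A\|_{\HS}^2$ and $4\sqrt3\,|\triangle|=3\ell^2$. So the singular values of $A$ are $e^{\pm\theta/2}$. Now use \eqref{eq:stability} and $\lambda_1(\triangle_0)|\triangle_0|=4\pi^2/\sqrt3$.
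\end{proof}

\section{Sharp convexity -- proofs}\label{sec:proofs}

\subsection{Preliminaries}

Two approximations allow us to work only with bounded smooth drifts on all of $\R^n$.

\subsubsection{Replacing the boundary by a potential}

\begin{lemma}\label{lem:potential}
Let $\Omega\subset\R^n$ be bounded and open, let $C\subset\Omega$ be compact, and let $\mu<\lambda_1(\Omega)$. There exist $k>0$ and a smooth function $\phi$ on $\R^n$, bounded together with all its derivatives, such that
\[
\Delta\phi+|\nabla\phi|^2\leq k\mathbf 1_{\R^n\setminus C}-\mu\qquad\text{on }\R^n .
\]
\end{lemma}

\begin{proof}
Place $\overline\Omega$ in the interior of a cube, and identify opposite faces to get a flat torus. Choose a smooth function $0\leq\chi\leq1$ on the torus which vanishes on $C$ and equals $1$ outside a compact subset $C'$ of $\Omega$. Let $\mu_k$ be the lowest eigenvalue of $-\Delta+k\chi$ on the torus, and let $\Psi_k$ be the smooth positive eigenfunction with $\|\Psi_k\|_2=1$.

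Suppose that $\mu_k\leq\mu$ for all integers $k\geq1$. Then a subsequence of $\Psi_k$ converges weakly in $H^1$ and strongly in $L^2$. Its limit $\Psi$ satisfies $\|\Psi\|_2=1$, $\int|\nabla\Psi|^2\leq\mu$ and $\int\chi\Psi^2=0$. Hence $\Psi$ is supported in $C'$ and belongs to $H_0^1(\Omega)$. This contradicts $\mu<\lambda_1(\Omega)$.

So $\mu_k>\mu$ for some $k$. The periodic function $\phi=\log\Psi_k$ satisfies $\Delta\phi+|\nabla\phi|^2=k\chi-\mu_k$, as required.
\end{proof}

\subsubsection{Making a test function positive}

Let $\omega(x)=c_ne^{-\sqrt{1+|x|^2}}$, normalized by $\|\omega\|_2=1$. Note that $|\nabla\log\omega|\leq1$.

\begin{lemma}\label{lem:positive}
Let $u\in C_c^\infty(\R^n)$ with $\|u\|_2=1$, let $0<\eps<1$, and put
\[
v=\big((1-\eps)u^2+\eps\omega^2\big)^{1/2}.
\]
Then $v$ is smooth and positive, $\|v\|_2=1$, and $\nabla\log v$ is bounded and Lipschitz. Moreover,
\[
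\int_{\R^n\setminus\supp u}v^2\leq\eps,\qquad J(v)\leq J(u)+\eps I,
\]
and $|\nabla\log v|\leq\max(1,|\nabla u|/|u|)$ wherever $u\neq0$.
\end{lemma}

\begin{proof}
Outside $\supp u$ we have $v=\sqrt\eps\,\omega$. This gives the assertions preceding the display, and the first estimate. Next,
\[
v\nabla v=(1-\eps)u\nabla u+\eps\omega\nabla\omega .
\]
By Cauchy--Schwarz, $(\partial_ev)^2\leq(1-\eps)(\partial_eu)^2+\eps(\partial_e\omega)^2$ for every $e$, and this gives the bound on $J(v)$. The same identity shows that, where $u\neq0$, the vector $\nabla\log v$ is a convex combination of $\nabla u/u$ and $\nabla\log\omega$.
\end{proof}

\subsection{The coupling}

We prove \eqref{eq:weights}. Put $\Omega=T_0\Omega_0+T_1\Omega_1$, which is a bounded open set. For $j=0,1$ choose $u_j\in C_c^\infty(\Omega_j)$ with $\|u_j\|_2=1$, and fix $\mu<\lambda_1(\Omega)$. Let $k$ and $\phi$ be given by Lemma \ref{lem:potential} for the compact set
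\[
C=T_0\supp u_0+T_1\supp u_1 .
\]
Then take $0<\eps\leq1/2$, and let $v_j$ be obtained from $u_j$ by Lemma \ref{lem:positive}. Note that $k$ and $\phi$ do not depend on $\eps$.

Let $B$ be a standard Brownian motion in $\R^n$. Let $X_0(0)$ and $X_1(0)$ have densities $v_0^2$ and $v_1^2$, with $B$, $X_0(0)$, $X_1(0)$ independent. Solve
\[
dX_j=2\beta_j\,ds+\sqrt2\,dB,\qquad\beta_j(s)=\nabla\log v_j(X_j(s)),\qquad j=0,1,
\]
with the same $B$. The drifts are bounded and Lipschitz, so there are unique strong solutions for all times. The generator of $X_j$ is $\Delta+\nabla\log v_j^2\cdot\nabla$, and $v_j^2\,dx$ is its invariant probability measure (see e.g.\ \cite[\S1.11]{BGL}). Therefore $X_j(s)$ has density $v_j^2$ for every $s$. In particular,
\begin{equation}\label{eq:marginals}
\PP(X_j(s)\notin\supp u_j)\leq\eps,\qquad
\E\ip{T_j\beta_j}{\beta_j}=\tr\big(T_jJ(v_j)\big).
\end{equation}

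Set $X=T_0X_0+T_1X_1$ and $\beta=T_0\beta_0+T_1\beta_1$. Since $T_0+T_1=I$,
\[
dX=2\beta\,ds+\sqrt2\,dB,
\]
and $\PP(X(s)\notin C)\leq2\eps$ by \eqref{eq:marginals}. In a common eigenbasis of $T_0$ and $T_1$ one checks that
\[
|\beta|^2=\ip{T_0\beta_0}{\beta_0}+\ip{T_1\beta_1}{\beta_1}-\ip{T_0T_1(\beta_0-\beta_1)}{\beta_0-\beta_1}.
\]
Let $\tau>0$ be the least eigenvalue of $T_0T_1$. By \eqref{eq:marginals} and Lemma \ref{lem:positive},
\begin{equation}\label{eq:drift}
\E|\beta|^2\leq\sum_{j}\tr\big(T_jJ(u_j)\big)+n\eps-\tau\,\E|\beta_0-\beta_1|^2 .
\end{equation}

As $\nabla\phi$ is bounded, the stochastic integral in It\^o's formula for $\phi(X)$ has mean zero. Using $2\ip{\beta}{\nabla\phi}\leq|\nabla\phi|^2+|\beta|^2$ and Lemma \ref{lem:potential}, we find for every $N>0$
\begin{align*}
-2\|\phi\|_\infty\leq\E\phi(X(N))-\E\phi(X(0))
&=\int_0^N\E\big[\Delta\phi(X)+2\ip{\beta}{\nabla\phi(X)}\big]\,ds\\
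&\leq\int_0^N\big(2k\eps-\mu+\E|\beta|^2\big)\,ds .
\end{align*}
Together with \eqref{eq:drift}, this gives
\begin{equation}\label{eq:key}
\mu+\frac\tau N\int_0^N\E|\beta_0-\beta_1|^2\,ds
\leq\sum_j\tr\big(T_jJ(u_j)\big)+(2k+n)\eps+\frac{2\|\phi\|_\infty}N .
\end{equation}
Drop the integral, and let $N\to\infty$, then $\eps\to0$, then $\mu\to\lambda_1(\Omega)$. We obtain $\lambda_1(\Omega)\leq\sum_j\tr(T_jJ(u_j))$. By \eqref{eq:rayleigh}, taking the infimum over $u_0$ and $u_1$ proves \eqref{eq:weights}.

\subsection{Strict inequality}

Assume that the two sets are convex and, exchanging them if necessary, that $w_e(\Omega_0)>w:=w_e(\Omega_1)$. We bound the integral in \eqref{eq:key} from below. The point is that $X_0$ sometimes makes a displacement for which there is no room in $\Omega_1$.

Choose $x,x'\in\Omega_0$ and $\eta>0$ such that $\ip{x'-x}{e}\geq w+3\eta$ and the closed $3\eta$-neighborhood $Z$ of the segment $[x,x']$ lies in $\Omega_0$. Let $\psi_0$ be the normalized first Dirichlet eigenfunction of $-\operatorname{div}(T_0\nabla)$ on $\Omega_0$. It is smooth and positive. Put
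\[
M=\max\big(1,\max_Z|\nabla\log\psi_0|\big),\qquad h=\frac\eta{2M}.
\]

The infimum of $\tr(T_0J(u_0))$ can be approached by functions that equal $c\psi_0$ near $Z$, with a constant $c\geq1/2$. Indeed, take $\chi\in C_c^\infty(\Omega_0)$ equal to $1$ near $Z$, and $f_l\in C_c^\infty(\Omega_0)$ converging to $\psi_0$ in $H^1$. Then normalize $\chi\psi_0+(1-\chi)f_l$. We use only such $u_0$. By Lemma \ref{lem:positive}, on $Z$ we have
\[
|\nabla\log v_0|\leq M,\qquad v_0^2\geq\psi_0^2/8 .
\]

For $s\geq0$, let $\mathcal A_s$ be the event that $|X_0(s)-x|<\eta$ and
\[
\Big|\sqrt2\big(B(s+r)-B(s)\big)-\frac rh(x'-x)\Big|<\eta\qquad\text{for all }0\leq r\leq h .
\]
The two conditions are independent, and the second has positive probability because Wiener measure has full support. Hence $\PP(\mathcal A_s)\geq p$, where $p>0$ does not depend on $s$, $\eps$, $\mu$, $u_0$ or $u_1$.

On $\mathcal A_s$, for $r\leq h$ and as long as $X_0$ stays in $Z$,
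\[
\Big|X_0(s+r)-X_0(s)-\frac rh(x'-x)\Big|<\eta+2Mr\leq2\eta .
\]
So $X_0(s+r)$ is at distance less than $3\eta$ from $[x,x']$. By continuity $X_0$ does not leave $Z$ during $[s,s+h]$, and therefore
\[
\ip{X_0(s+h)-X_0(s)}{e}\geq w+\eta .
\]
On the other hand, with probability at least $1-2\eps$ both $X_1(s)$ and $X_1(s+h)$ lie in $\Omega_1$, and then $\ip{X_1(s+h)-X_1(s)}{e}\leq w$.

The noise cancels in the difference: $d(X_0-X_1)=2(\beta_0-\beta_1)\,ds$. Thus $\int_s^{s+h}|\beta_0-\beta_1|\geq\eta/2$ with probability at least $p-2\eps$. By Cauchy--Schwarz,
\[
\int_s^{s+h}\E|\beta_0-\beta_1|^2\geq(p-2\eps)\frac{\eta^2}{4h}.
\]
Take $N$ in \eqref{eq:key} to be a multiple of $h$, and pass to the same limits as before. This gives \eqref{eq:weights} with the positive constant $\tau p\eta^2/(4h^2)$ added to its left side. The proof of Proposition \ref{prop:weights} is complete.

\subsection{Proof of Theorem \ref{thm:cubic}}

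Let $a\neq b$ be points of $(0,\infty)^n$, and let $0<t<1$. Put $A_0=\diag(a)$, $A_1=\diag(b)$, $t_0=1-t$, $t_1=t$ and $A=t_0A_0+t_1A_1$. Define
\[
T_j=t_jA_jA^{-1},\qquad\Omega_j=A_j^{-1}A^{-1/2}\intt K .
\]
Then $T_0+T_1=I$. By the convexity of $K$,
\[
T_0\Omega_0+T_1\Omega_1=A^{-3/2}(t_0\intt K+t_1\intt K)=A^{-3/2}\intt K .
\]
Also $T_j^{-1/2}\Omega_j=t_j^{-1/2}A_j^{-3/2}\intt K$. If $a_i\neq b_i$, then $\Omega_0$ and $\Omega_1$ have different widths in the $i$-th coordinate direction. Proposition \ref{prop:weights} therefore gives
\[
\lambda_1(A^{-3/2}K)<(1-t)\lambda_1(A_0^{-3/2}K)+t\lambda_1(A_1^{-3/2}K),
\]
which is the assertion. \qed

\subsection{The two-sided bound}

The upper bound in \eqref{eq:two-sided} follows by testing \eqref{eq:rayleigh} with $\psi\in H_0^1(\intt K)$. For the lower bound, let $A_s=(1-s)I+sP^{-2/3}$. These matrices commute, and they are positive definite for $-\delta<s\leq1$ with some $\delta>0$. By section \ref{sec:comparison}, the function
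\[
F(s)=\big(\lambda_1(A_s^{-3/2}K)/\lambda_1(K)\big)^{1/3}
\]
is convex. By the upper bound, $F(s)\leq U(s):=(\tr E_KA_s^3)^{1/3}$, and $F(0)=U(0)=1$. So for $-\delta<s<0$,
\[
F(1)-F(0)\geq\frac{F(0)-F(s)}{-s}\geq\frac{U(0)-U(s)}{-s}.
\]
As $s\to0$, the right side tends to $U'(0)=\tr E_KP^{-2/3}-1$. Hence $F(1)\geq\tr E_KP^{-2/3}$, which proves \eqref{eq:two-sided}. \qed

\section{Optimality}\label{sec:optimality}

\subsection{The exponent in a fixed dimension}\label{sec:exponent}

\begin{proposition}\label{prop:cross}
Let $n\geq2$ and $K=\{x\in\R^n:|x_1|+\dots+|x_n|\leq1\}$. If $G_q$ is convex, then $q\leq2/3$.
\end{proposition}

\begin{proof}
Put $f(b)=\Phi_K(1,b,\dots,b)$. A chord of $K$ parallel to the first axis has length at most $2(1-|x_2|)$, and $(1-|x_2|)^{-2}\geq1+2|x_2|$. So for $u\in C_c^\infty(\intt K)$ with $\|u\|_2=1$,
\[
\int(\partial_1u)^2+b(\partial_2u)^2\geq\frac{\pi^2}4+\int\frac{\pi^2}2|x_2|u^2+b(\partial_2u)^2\geq\frac{\pi^2}4+cb^{1/3}.
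\]
Here $c>0$ is the lowest eigenvalue of $-d^2/dx^2+\frac{\pi^2}2|x|$ on $\R$, and the last step is a rescaling of $x_2$. Thus $f(b)\geq\pi^2/4+cb^{1/3}$. The inscribed boxes with half-sides $1-(n-1)\delta,\delta,\dots,\delta$ show that $f(b)\to\pi^2/4$ as $b\to0$.

If $G_q$ is convex, so is $\alpha\mapsto f(\alpha^{2/q})^{q/2}$. This function then lies below its chord over $[0,1]$, and therefore $f(\alpha^{2/q})\leq\pi^2/4+C\alpha$ for $0<\alpha\leq1$. Hence $c\alpha^{2/(3q)}\leq C\alpha$ as $\alpha\to0$, which forces $q\leq2/3$.
\end{proof}

This proves the last assertion of Theorem \ref{thm:main}. It also gives the two other optimality statements in fixed dimension. Let $K$ be the cross-polytope, fix $b\in(0,\infty)^n$, and let $\pi_1,\dots,\pi_n$ be the diagonal entries of $E_{K'}$, where $K'=\diag(b)^{-1/q}K$.

Suppose first that the lower bound of Theorem \ref{thm:two-sided} holds with exponent $q$. Applied to $K'$, it gives
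\[
G_q(a)\geq G_q(b)\sum_i\pi_ia_i/b_i ,
\]
with equality at $a=b$. So $G_q$ has a supporting linear function at every point and is convex. Hence $q\leq2/3$.

Suppose next that Corollary \ref{cor:hessian} holds with $2q$ in place of $4/3$. For $\xi\in\R^n$, apply it to $K'$ and $S=-\diag(\xi)/q$. The function $y(t)=G_q(be^{t\xi})/G_q(b)$ then satisfies
\[
y'(0)=\sum_i\pi_i\xi_i,\qquad(\log y)''(0)\geq\sum_i\pi_i\xi_i^2-\Big(\sum_i\pi_i\xi_i\Big)^2 .
\]
Thus $y''(0)\geq\sum_i\pi_i\xi_i^2$. By the chain rule and the formula for $y'(0)$,
\[
y''(0)=\frac{D^2G_q(b)[b\xi,b\xi]}{G_q(b)}+\sum_i\pi_i\xi_i^2 .
\]
So $G_q$ is convex, and again $q\leq2/3$.

\subsection{Eigenvalue profiles}\label{sec:profiles}

We first put condition (ii) of Theorem \ref{thm:profiles} in a geometric form.

\begin{lemma}\label{lem:dual}
Let $\Phi$ satisfy condition \textup{(ii)}, and put
\[
\cL=\Big\{\ell\in(0,\infty)^k:\Phi(g)\leq\sum_ig_i\ell_i^{-2}\text{ for all }g\in(0,\infty)^k\Big\}.
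\]
Then $\cL$ is nonempty and convex, and $\Phi(g)=\inf_{\ell\in\cL}\sum_ig_i\ell_i^{-2}$.
\end{lemma}

\begin{proof}
Fix $g$. By concavity and homogeneity, there is $z\in\R^k$ with $\Phi\leq\ip z\cdot$ everywhere and equality at $g$. Since $\Phi>0$, all $z_i$ are nonnegative. For every $\delta>0$, the point with coordinates $(z_i+\delta)^{-1/2}$ lies in $\cL$. Letting $\delta\to0$ gives the formula for $\Phi(g)$.

Now let $\ell,\ell'\in\cL$ and $\bar\ell=(1-t)\ell+t\ell'$ with $0<t<1$. Given $c\in(0,\infty)^k$, put $a=c\ell/\bar\ell$ and $b=c\ell'/\bar\ell$, so that $c=(1-t)a+tb$. Then
\[
\Phi(c^3)\leq(1-t)\Phi(a^3)+t\Phi(b^3)
\leq\sum_i\frac{c_i^3}{\bar\ell_i^{\,3}}\big((1-t)\ell_i+t\ell_i'\big)=\sum_i\frac{c_i^3}{\bar\ell_i^{\,2}} .
\]
Hence $\bar\ell\in\cL$.
\end{proof}

Up to the factor $\pi^2/4$, the sum $\sum_ig_i\ell_i^{-2}$ is the profile of the box with half-sides $\ell_i$. So under diagonal maps, every convex body has the same eigenvalue as the best member of a convex family of boxes. To realize a given family, we replace the sides of the boxes by balls of high dimension. Let $B^m$ be the closed unit ball of $\R^m$.

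\begin{lemma}\label{lem:balls}
Let $\cN\subset(0,\infty)^k$ be nonempty, bounded and convex, and let $m\geq3$. Let $K\subset(\R^m)^k$ be the closure of
\[
\bigcup_{\ell\in\cN}\ell_1B^m\times\dots\times\ell_kB^m .
\]
Then $K$ is a centrally symmetric convex body. Its profile with respect to the $k$ factors satisfies
\[
\frac{(m-2)^2}4\,\Psi(g)\leq\Phi_K(g)\leq\lambda_1(B^m)\,\Psi(g),\qquad\Psi(g):=\inf_{\ell\in\cN}\sum_ig_i\ell_i^{-2}.
\]
\end{lemma}

\begin{proof}
The union is convex because $\cN$ is, and so it contains $\intt K$. The upper bound follows from domain monotonicity and separation of variables.

For the lower bound, let $u\in C_c^\infty(\intt K)$ and write $x=(x^1,\dots,x^k)$. Hardy's inequality in each factor gives
\[
\sum_ig_i\int|\nabla_{x^i}u|^2\geq\frac{(m-2)^2}4\int\sum_i\frac{g_i}{|x^i|^2}\,u^2 .
\]
Every $x\in\intt K$ satisfies $|x^i|\leq\ell_i$ for all $i$ and some $\ell\in\cN$. So the sum under the last integral is at least $\Psi(g)$.
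\end{proof}

The two bounds match asymptotically. Indeed, $\lambda_1(B^m)=j_{m/2-1,1}^2$, and the first zero $j_{\nu,1}$ of the Bessel function $J_\nu$ satisfies $j_{\nu,1}/\nu\to1$ as $\nu\to\infty$ \cite[\S10.21]{DLMF}.

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
A profile with respect to blocks is the restriction of a coordinate profile to a linear subspace. It therefore satisfies (ii), by Theorem \ref{thm:cubic}. The conditions in (ii) survive pointwise limits, so (i) implies (ii).

Conversely, assume (ii) and let $\cL$ be as in Lemma \ref{lem:dual}. For large $m$, apply Lemma \ref{lem:balls} to $\cN=\cL\cap(0,m]^k$. Call the resulting body $L_m$ and the resulting infimum $\Psi_m$. Then $\Psi_m$ decreases pointwise to $\Phi$. Hence
\[
\Phi_{\frac m2L_m}=\frac4{m^2}\Phi_{L_m}\longrightarrow\Phi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
The body $K_m$ is invariant under orthogonal maps of each factor and under permutations of the factors. This group acts irreducibly, so $K_m$ is in Faber--Krahn position. Moreover, $K_m$ is the body of Lemma \ref{lem:balls} for $\cN=\{\ell:\sum_i\ell_i\leq1\}$. By H\"older's inequality, $\Psi(g)=(\sum_ig_i^{1/3})^3$ for this set. Therefore
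\[
\frac{\lambda_1(A_mK_m)}{\lambda_1(K_m)}\longrightarrow\frac{\Psi(\sigma_1^{-2},\dots,\sigma_k^{-2})}{\Psi(1,\dots,1)}=\Big(\frac1k\sum_i\sigma_i^{-2/3}\Big)^3 .\qedhere
\]
\end{proof}

\section{Discussion and open questions}

\subsection{Beyond commuting matrices}

Theorem \ref{thm:main} compares any two linear images of a body, since they differ by a positive definite map and an isometry. Theorem \ref{thm:profiles}, however, describes only commuting families. The obvious candidate for a description of the whole orbit replaces the set $\cL$ of Lemma \ref{lem:dual} by
\[
\cM(K)=\big\{M\in\GL(n):\lambda_1(AK)\leq\|(AM)^{-1}\|_{\HS}^2\text{ for all }A\in\GL(n)\big\}.
\]
By \eqref{eq:rayleigh}, this set contains every $M$ with $M^TJ(u)M=I$ for some normalized $u\in C_c^\infty(\intt K)$. Hence it determines $\lambda_1(AK)$ for all $A$. One might expect $\cM(K)$ to be closed under invertible convex combinations. This is true of the set of $M$ for which $MB^n$ has a translate inside $K$, but it fails for $\cM(K)$.

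\begin{proposition}\label{prop:tetrahedron}
Let $K=\{x\in\R^3:|x_1|\leq1-x_3,\ |x_2|\leq x_3\}$. There are $M_+,M_-\in\cM(K)$ such that $\frac12(M_++M_-)$ is a positive diagonal matrix which does not belong to $\cM(K)$.
\end{proposition}

\begin{proof}
Let $\triangle=\{0<x_1<1,\ |x_2|<1-x_1\}$. We first find $\varphi\in C_c^\infty(\triangle)$, even in $x_2$ and with $\|\varphi\|_2=1$, such that the numbers $m_i=\|\partial_i\varphi\|_2^{-1}$ satisfy
\begin{equation}\label{eq:m1m2}
m_1+m_2>2/\pi .
\end{equation}
On $(0,\infty)$, the function $f(s)=2se^{-s}$ has $\|f\|_2=\|f'\|_2=1$ and $\int sf^2=3/2<\pi/2$. By approximation, there is $f\in C_c^\infty(0,\infty)$ with $\|f\|_2=1$ and $\kappa:=\int sf^2<\pi/(2\|f'\|_2)$. For small $\eps$, the function
\[
\frac{f(x_1/\eps)}{\sqrt{\eps(1-x_1)}}\cos\frac{\pi x_2}{2(1-x_1)}
\]
is a unit vector of $L^2(\triangle)$ and lies in $H_0^1(\triangle)$. For this function,
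\[
m_1=\frac{\eps}{\|f'\|_2}+O(\eps^2),\qquad m_2=\frac2\pi(1-\kappa\eps)+O(\eps^2).
\]
So it satisfies \eqref{eq:m1m2} when $\eps$ is small, and a further approximation gives $\varphi$.

Take $\zeta\in C_c^\infty(0,\delta)$ with $\|\zeta\|_2=1$, and put $m_3=\|\zeta'\|_2^{-1}$. For small $\delta$, the normalized function
\[
u=\varphi(x_1,x_2)\,\zeta(1-x_1-x_3)
\]
is supported in $\intt K$. The derivatives $(\partial_1-\partial_3)u$, $\partial_2u$ and $\partial_3u$ are mutually orthogonal in $L^2$, with norms $m_1^{-1}$, $m_2^{-1}$ and $m_3^{-1}$. Let $M_\pm$ have the columns $m_1(e_1\pm e_3)$, $m_2e_2$ and $m_3e_3$. Then $M_-^TJ(u)M_-=I$, so $M_-\in\cM(K)$. Reflecting $u$ in $x_1$ shows that $M_+\in\cM(K)$.

Suppose that their average $\diag(m_1,m_2,m_3)$ is in $\cM(K)$. Then for every $g_3>0$,
\[
\Phi_K(m_1^3,m_2^3,g_3)\leq m_1+m_2+g_3m_3^{-2}.
\]
The section of $K$ at height $x_3=z$ is a rectangle with half-sides $1-z$ and $z$. So the left side is at least
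\[
\frac{\pi^2}4\min_{0<z<1}\Big(\frac{m_1^3}{(1-z)^2}+\frac{m_2^3}{z^2}\Big)=\frac{\pi^2}4(m_1+m_2)^3 .
\]
Letting $g_3\to0$ contradicts \eqref{eq:m1m2}.
\end{proof}

\subsection{Fixed dimension}

The exponent $2/3$ in Theorems \ref{thm:main} and \ref{thm:two-sided} is optimal in each dimension $n\geq2$. The bodies which show this are thin, and hence far from Faber--Krahn position. In that position, Proposition \ref{prop:extremal} gives optimality only as the dimension grows.

\begin{question}
For fixed $n$ and $A\in\SL(n)$, what is the infimum of $\lambda_1(AK)/\lambda_1(K)$ over convex bodies $K\subset\R^n$ in Faber--Krahn position?
\end{question}

\subsection{The $p$-Laplacian}

It is asked in \cite[\S2.6]{FP} whether the first Dirichlet eigenvalue $\lambda_{1,p}$ of the $p$-Laplacian satisfies \eqref{eq:FP}. The same is conjectured there for the Cheeger constant, and proved in the plane. Our argument does not reach these cases, because it relies on the linearity of the equation in Lemma \ref{lem:potential} and on the quadratic identity behind \eqref{eq:drift}. Theorem \ref{thm:main} suggests a sharper form of the problem.

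\begin{question}
Let $1\leq p<\infty$ and $p\neq2$. Is there $q>0$ such that $a\mapsto\lambda_{1,p}(\diag(a)^{-1/q}K)^{q/p}$ is convex for every convex body $K$? If so, what is the largest such $q$?
\end{question}

\end{document}
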